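\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=26mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\I}{\mathcal I}
\newcommand{\K}{\mathcal K}
\newcommand{\T}{\mathcal T}
\newcommand{\Ch}{\operatorname{Ch}}
\newcommand{\Arf}{\operatorname{Arf}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\oM}{\overline M}
\newcommand{\oN}{\overline N}
\newcommand{\oS}{\overline S}

\title{Integral abelianizations of spin Torelli subgroups\\
in every genus at least three}
\author{Claude}
\date{Autonomous unpublished manuscript}

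\begin{document}
\maketitle

\begin{abstract}
We compute the first integral homology of the stabilizer of an $r$-spin
structure in the Torelli group, for every genus $g\geqslant3$ and at most
one boundary component. Framings are included, so the result covers the
Chillingworth subgroup. Yang obtained the answer for $g\geqslant5$ and
$r\geqslant2$. With one boundary component, Yang's formula gains a summand
$(\Z/3)^{42}$ in genus four when $3\mid r$. In genus three it gains fourteen
cyclic summands whose order grows with $r$, and further $2$-torsion when
$4\mid r$. For closed surfaces it fails for exactly two groups, which we
compute. As a step in the proof we show that the abelianized Johnson kernel
is a nilpotent module over the Torelli group for all $g\geqslant3$. This was
known for $g\geqslant12$.
\end{abstract}

\noindent\textbf{Keywords:} Higher spin structures; Torelli groups;
Chillingworth subgroup; Johnson kernel; integral abelianization.

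\section{Introduction}

Let $\Sigma_{g,b}$ denote an oriented surface of genus $g$, closed if $b=0$
and with one boundary circle if $b=1$. Its mapping class group contains the
Torelli group $\I_{g,b}$, which acts trivially on first homology, and the
Johnson kernel $\K_{g,b}$, which is generated by separating twists. Let
$r\geqslant2$ or $r=0$, with the convention $\Z/0=\Z$. An $r$-spin structure
is a class in $H^1(UT\Sigma_{g,b};\Z/r)$ that evaluates to $1$ on the fiber
of the unit tangent bundle. For $r=0$ this is a homotopy class of framings.
All $r$-spin structures have the same stabilizer in $\I_{g,b}$, denoted
$\Gamma_{g,b}(r)$. The group $\Ch_{g,1}:=\Gamma_{g,1}(0)$ is the
Chillingworth subgroup. We drop the index $b$ when it is $0$.

Johnson~\cite{J85b} computed $H_1(\I_{g,b};\Z)$ for $g\geqslant3$.
Putman~\cite[Theorem~B]{Putman} showed that the rational answer does not
change on passing to a finite-index subgroup containing $\K_{g,b}$. The
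Chillingworth subgroup has infinite index, and
Kosuge~\cite[Theorem~A]{Kosuge} found its rational abelianization for
$g\geqslant6$.

Yang~\cite[Theorem~1.1]{Yang} recently determined $H_1(\Gamma_{g,b}(r);\Z)$
for $g\geqslant5$ and $r\geqslant2$. For $g=3,4$, lower bounds in
\cite[\S9]{Yang} show that extra commutator classes can survive, but the
abelianizations were left open. We determine them in the whole range of
Johnson's theorem. Put
\[
 n:=r/\gcd(r,2).
\]
The closed surface carries an $r$-spin structure exactly when $r\geqslant2$
and $n\mid g-1$. Note that $n=0$ is even and divisible by $3$.

\begin{theorem}\label{thm:main}
Let $g\geqslant3$. Put $\ell=\binom{2g}3$ if $r\geqslant2$, and
$\ell=\binom{2g}3-2g$ if $r=0$. Then
\[
 H_1(\Gamma_{g,1}(r);\Z)\cong\Z^\ell\oplus\Z/n^2\oplus
 \begin{cases}
 (\Z/2)^{2g^2+g+1}&g\geqslant5,\text{ or }g=4\text{ and }3\nmid n,\\
 (\Z/2)^{37}\oplus(\Z/3)^{42}&g=4\text{ and }3\mid n,\\
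 (\Z/2)^{22}\oplus(\Z/n)^{14}&g=3\text{ and }n\text{ odd},\\
 (\Z/2)^{55}\oplus\Z/4\oplus(\Z/4n)^{14}&g=3\text{ and }n\text{ even}.
 \end{cases}
\]
If $r\geqslant2$ and $n\mid g-1$, then
\[
 H_1(\Gamma_g(r);\Z)\cong\Z^{\binom{2g}3-2g}\oplus(\Z/2)^{2g^2+g}
 \oplus\Z/\gcd(n^2,g-1),
\]
except for the two groups $\Gamma_3(4)$ and $\Gamma_4(3)=\Gamma_4(6)$, for which
\begin{align*}
 H_1(\Gamma_3(4);\Z)&\cong\Z^{14}\oplus(\Z/2)^{55}\oplus\Z/4\oplus(\Z/8)^{14},\\
 H_1(\Gamma_4(3);\Z)&\cong\Z^{48}\oplus(\Z/2)^{36}\oplus(\Z/3)^{41}\oplus\Z/9.
\end{align*}
\end{theorem}

\begin{remark}
The case $r=2$ is Johnson's theorem, and the case $g\geqslant5$,
$r\geqslant2$ is Yang's. The case $g\geqslant5$, $r=0$ is not stated
in~\cite{Yang}, although the arguments there give it. The main new content is
in genera three and four. The range cannot be extended: in genus two these
groups surject onto $\I_2$, which is free of infinite rank~\cite{Mess}.
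\end{remark}

The computation depends on the following result about commutator subgroups.
We write $G'=[G,G]$ and $\gamma_3G=[G,G']$.

\begin{theorem}\label{thm:derived}
For $g\geqslant3$ we have $[\Ch_{g,1},\K_{g,1}]=\gamma_3\I_{g,1}$. Hence
$\gamma_3\I_{g,b}\leqslant\Gamma_{g,b}(r)'$ for all groups in
Theorem~\ref{thm:main}. Moreover,
\[
 \I_{g,1}'/\Gamma_{g,1}(r)'\cong\Z/n^2\oplus
 \begin{cases}
 0&g\geqslant5,\text{ or }g=4\text{ and }3\nmid n,\\
 (\Z/3)^{42}&g=4\text{ and }3\mid n,\\
 (\Z/n)^{14}&g=3\text{ and }n\text{ odd},\\
 (\Z/2)^{49}\oplus(\Z/2n)^{14}&g=3\text{ and }n\text{ even}.
 \end{cases}
\]
In the closed case $\I_g'/\Gamma_g(r)'\cong\Z/\gcd(n^2,g-1)$, except that
this quotient is $(\Z/2)^{48}\oplus(\Z/4)^{15}$ for $\Gamma_3(4)$ and
$(\Z/3)^{41}\oplus\Z/9$ for $\Gamma_4(3)$.
\end{theorem}

Setting $r=0$ gives an integral form of Kosuge's theorem. It also shows that
Kosuge's rational formula holds for $g=4,5$ and fails for $g=3$.

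\begin{corollary}
The abelianization of the Chillingworth subgroup is
\[
 H_1(\Ch_{g,1};\Z)\cong
 \begin{cases}
 \Z^{\binom{2g}3-2g+1}\oplus(\Z/2)^{2g^2+g+1}&g\geqslant5,\\
 \Z^{49}\oplus(\Z/2)^{37}\oplus(\Z/3)^{42}&g=4,\\
 \Z^{29}\oplus(\Z/2)^{55}\oplus\Z/4&g=3.
 \end{cases}
\]
\end{corollary}

One step of the proof applies to every subgroup containing the Johnson
kernel.

\begin{theorem}\label{thm:nilpotent}
Let $g\geqslant3$ and $b\in\{0,1\}$. The group $\I_{g,b}/\K_{g,b}'$ is
nilpotent. If $\K_{g,b}\leqslant\Gamma\leqslant\I_{g,b}$ and $\Gamma$ has
finite index $e$ in $\I_{g,b}$, then inclusion induces an isomorphism
\[
 H_1(\Gamma;\Z[1/e])\cong H_1(\I_{g,b};\Z[1/e]).
\]
\end{theorem}

Ershov and He~\cite{EH} proved the nilpotency for $g\geqslant12$. Dimca, Hain
and Papadima~\cite{DHP} had proved a rational version for closed surfaces of
genus at least four. Gaifullin~\cite{Gaifullin} showed that $\K_{g,b}^{\ab}$
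is finitely generated for all $g\geqslant3$, and that $\K_g^{\ab}$ is
nilpotent over a finite-index subgroup of $\I_g$. The full statement is
recorded in \cite[\S1.4]{Gaifullin} as open for $3\leqslant g\leqslant11$.
The second assertion of Theorem~\ref{thm:nilpotent} refines Putman's theorem
for these subgroups.

The plan of the proof of Theorem~\ref{thm:main} is Yang's. One shows that
$\gamma_3\I_{g,1}\leqslant\Gamma_{g,1}(r)'$, computes in the lattice
$\K_{g,1}/\gamma_3\I_{g,1}$ of Faes, Massuyeau and Sato~\cite{FMS}, and caps
the boundary. The first two steps need new arguments in low genus. For the
first, nilpotency reduces the inclusion to a linear statement. Yang's use of
the lantern relation then suffices in genus four. In genus three it leaves a
group of exponent two, which we kill with the Jacobi identity and a relation
among genus-one twists. For the second step we split the lattice into weight
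spaces, each small enough to treat by hand.

Section~\ref{sec:prelim} collects the results we quote.
Sections~\ref{sec:free} and~\ref{sec:bcj} treat the free part and Johnson's
$2$-torsion. Section~\ref{sec:central} proves nilpotency and the commutator
identity. The lattice computation occupies Section~\ref{sec:comm}. The
bordered and closed cases are completed in Sections~\ref{sec:torsion}
and~\ref{sec:cap}, and Section~\ref{sec:other} concerns other subgroups.

\section{Preliminaries}\label{sec:prelim}

Throughout, $g\geqslant3$ and $[p,q]=pqp^{-1}q^{-1}$. We abbreviate
$\Sigma=\Sigma_{g,1}$, $\I=\I_{g,1}$, $K=\K_{g,1}$ and $\Ch=\Ch_{g,1}$.

\subsection{Surfaces and Johnson homomorphisms}

Let $H=H_1(\Sigma;\Z)$, with intersection form $\omega$ and symplectic basis
$a_1,b_1,\dots,a_g,b_g$. We call $U_i=\langle a_i,b_i\rangle$ the $i$th
\emph{handle}. Wedge signs are omitted, so $xy=x\wedge y$ and
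$xyz=x\wedge y\wedge z$. Put $\Omega_i=a_ib_i$, $\Omega=\sum_i\Omega_i$ and
$V=\Lambda^3H$. The contraction
\[
 C:V\to H,\qquad C(xyz)=\omega(x,y)z+\omega(y,z)x+\omega(z,x)y,
\]
is onto, and we put $W=\ker C$.

A unimodular subgroup $U\subseteq H$ of rank $2h$ is said to have
\emph{genus} $h$, and $\Omega_U\in\Lambda^2U$ denotes its symplectic
bivector. For a separating curve $c$, let $\Sigma(c)$ be the side away from
$\partial\Sigma$, and let $U_c=H_1(\Sigma(c))$. The genus of $c$ is that of
$U_c$. Every nonzero unimodular subgroup is some $U_c$.

We use the following theorems of Johnson~\cite{J79,J80,J83,J85a}. The group
$\I$ is finitely generated. The Johnson homomorphism $\tau:\I\to V$ has
kernel $K$, and $K$ is generated by twists about separating curves of genus
one and two. The map $\tau$ is onto, also in genus two, and it is natural for
subsurfaces with one boundary component. On a bounding-pair map it takes the
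value $\pm x\Omega_U$, where $x$ is the class of the two curves and $U$ is a
maximal unimodular subgroup of the homology of the subsurface they cobound.
In the closed case $\I_g/\K_g\cong V/(H\wedge\Omega)$ is free abelian of rank
$\binom{2g}3-2g$.

The kernel of capping $\I\to\I_g$ is the disk-pushing group
$\mathcal P\cong\pi_1(UT\Sigma_g)$, whose fiber is the boundary twist
$T_\partial$. If $p\in\mathcal P$ projects to a loop with class $x\in H$,
then \cite[Lemma~2.8]{Putman}
\begin{equation}\label{eq:push}
 \tau(p)=\pm x\Omega,\qquad C\tau(p)=\pm(g-1)x.
\end{equation}
This also holds in genus two.

\subsection{Spin Torelli groups}

Put $\alpha=C\tau:\I\to H$. An element $f\in\I$ changes every $r$-spin
structure by $\pm2\alpha(f)$ modulo $r$ \cite[Theorem~2]{J80}. Therefore
\begin{equation}\label{eq:spin}
 \Gamma_{g,1}(r)=\alpha^{-1}(nH),\qquad \Ch=\ker\alpha.
\end{equation}
If $n\mid g-1$, then $\Gamma_{g,1}(r)$ is the full preimage of $\Gamma_g(r)$
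under capping \cite[Proposition~2.1]{Yang}.

\subsection{The Casson--Morita homomorphism}

Let $\T$ be the quotient of $\operatorname{Sym}^2(\Lambda^2H)$ by the
relations
\begin{equation}\label{eq:plucker}
 (xy)(zw)-(xz)(yw)+(xw)(yz)=0.
\end{equation}
It is a free abelian group. Let $\tau_2:K\to\T\otimes\Q$ be the second
Johnson homomorphism, and let $\lambda:K\to\Z$ be one eighth of Morita's core
of the Casson invariant. Put $\Phi=(\tau_2,\lambda)$. We write $z$ for
$(z,0)$. Morita's formulas \cite{M89,M91}, in the conventions of
\cite[\S3]{FMS} and \cite[\S6.1]{Yang}, are as follows. If $U=U_c$ has genus
$h$, then
\begin{equation}\label{eq:twist}
 \Phi(T_c)=t_U:=\Bigl(\tfrac12\Omega_U^2,\tbinom h2\Bigr).
\end{equation}
For $p,q\in\I$ we have $\Phi([p,q])=B(\tau p,\tau q)$, where $B$ is the
alternating bilinear map given on $v=x_1x_2x_3$ and $w=y_1y_2y_3$ by
\begin{equation}\label{eq:B}
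 B(v,w)=\Bigl(\sum_{i,j\in\Z/3}\omega(x_i,y_j)\,
 (x_{i+1}x_{i+2})(y_{j+1}y_{j+2}),\ \omega(Cv,Cw)\Bigr).
\end{equation}

\begin{theorem}[{\cite[Theorems~A and~4.2]{FMS}}]\label{thm:fms}
For $g\geqslant3$, $\ \ker\Phi=[\I,K]=\gamma_3\I$.
\end{theorem}

In \cite{FMS} the second coordinate is $8d''$. Morita's core equals
$2d'+48d''$, where $d'$ is a linear function of $\tau_2$, so the two kernels
agree.

For subgroups $L_1,L_2\subseteq V$, let $B(L_1,L_2)$ be the group generated
by the brackets of their elements. Set
\[
 N=\Phi(K),\qquad M=\Phi(\I')=B(V,V),\qquad S_1=B(W,V),\qquad S_0=B(W,W).
\]
The second coordinate on $N$ is again called $\lambda$. It vanishes on $S_1$.

\section{The free part}\label{sec:free}

\begin{lemma}\label{lem:free}
Let $\K_{g,b}\leqslant\Gamma\leqslant\I_{g,b}$ and $L=\Gamma/\K_{g,b}$. Then
$\Gamma^{\ab}\cong L\oplus\K_{g,b}/\Gamma'$. If $b=1$ and
$\gamma_3\I\leqslant\Gamma'$, then $\Phi$ induces isomorphisms
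\[
 K/\Gamma'\cong N/B(L,L),\qquad \I'/\Gamma'\cong M/B(L,L).
\]
\end{lemma}
\begin{proof}
The group $L$ is free abelian, so $\Gamma^{\ab}\to L$ splits. The second
assertion follows from Theorem~\ref{thm:fms}, because $\Phi(\Gamma')=B(L,L)$.
\end{proof}

For $\Gamma_{g,1}(r)$, equation \eqref{eq:spin} gives $L=W+nV$. This group
has rank $\ell$, and
\begin{equation}\label{eq:S}
 S:=B(L,L)=S_0+nS_1+n^2M.
\end{equation}
The group $\Gamma_g(r)$ has finite index in $\I_g$, so in the closed case $L$
has rank $\binom{2g}3-2g$.

\section{The Birman--Craggs--Johnson quotient}\label{sec:bcj}

For $x\in H$, let $\bar x$ be the function $q\mapsto q(x)$ on the quadratic
refinements of $\omega$ modulo $2$. Thus
$\overline{x+y}=\bar x+\bar y+\omega(x,y)$. Let $B_{\leqslant2}$ be the space
of polynomials of degree at most two in these functions. It has dimension
$2g^2+g+1$ over $\Z/2$.

By Johnson~\cite{J85b}, the Birman--Craggs--Johnson homomorphism induces an
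isomorphism $\beta:N/M=K/\I'\to B_{\leqslant2}$. It sends $t_U$ to
$\sum_i\bar u_i\bar v_i$, where $u_i,v_i$ is a symplectic basis of $U$. In
particular $\beta(T_\partial)=\Arf:=\sum_i\bar a_i\bar b_i\ne0$.

We need explicit lifts of a basis. When $\omega(x,x^*)=1$, write $t(x,x^*)$
for $t_{\langle x,x^*\rangle}$, and put $t_i=t(a_i,b_i)$. For
$u,v\in x^\perp$, equation \eqref{eq:twist} gives
\begin{equation}\label{eq:second}
 t(x,x^*+u+v)-t(x,x^*+u)-t(x,x^*+v)+t(x,x^*)=(xu)(xv).
\end{equation}
Put $X_{ij}=(a_ia_j)(b_ib_j)$ and $Y_{ij}=(a_ib_j)(b_ia_j)$. Both are
symmetric in $i,j$, and \eqref{eq:plucker} gives
$\Omega_i\Omega_j=X_{ij}-Y_{ij}$.

\begin{lemma}\label{lem:lifts}
The following elements lie in $N$, and $\beta$ maps them to a basis of
$B_{\leqslant2}$:
\begin{itemize}
\item $t_i$, for $1\leqslant i\leqslant g$;
\item $\nu_{xy}=(xy)\Omega_i+\frac12(xy)^2$, for basis vectors $x,y$ on
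handles $i<j$;
\item $\nu_x=(xa_j)(xb_j)$, for each basis vector $x$ and one chosen handle
$j$ not containing $x$;
\item $\nu_0=X_{12}+Y_{12}$.
\end{itemize}
\end{lemma}
\begin{proof}
We have $\beta(t_i)=\bar a_i\bar b_i$. Choose $x^*$ on the handle of $x$.
Then $\nu_{xy}=t(x,x^*+y)-t(x,x^*)$, so $\beta(\nu_{xy})=\bar x\bar y$. By
\eqref{eq:second}, the element $(xa_j)(xb_j)$ lies in $N$ and has image
$\bar x$ for every primitive $x\in U_i$ with $i\ne j$. Take $j=2$ and
subtract the cases $x=a_1$ and $x=b_1$ from the case $x=a_1+b_1$. This gives
$\nu_0\in N$ and $\beta(\nu_0)=1$.
\end{proof}

\section{Centrality of separating twists}\label{sec:central}

Conjugation makes $K^{\ab}$ a module over $\Z[V]$. Let $\mathfrak a$ be the
augmentation ideal, and let $\partial_f\in\mathfrak a$ be the action of
$f\in\I$ minus the identity. Since $\I/K'$ is metabelian, the Jacobi identity
holds in $K^{\ab}$:
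\begin{equation}\label{eq:jacobi}
 \partial_f[p,q]+\partial_p[q,f]+\partial_q[f,p]=0\qquad(f,p,q\in\I).
\end{equation}

\subsection{Centralizers and a commutator}

Write $Z_c$ for the centralizer of $T_c$ in $\I$.

\begin{lemma}\label{lem:cent}
Let $c$ be a separating curve of genus $h$, and put $U=U_c$. Then
\[
 \tau(Z_c)\supseteq\Lambda^3U+\Lambda^3U^\perp+U^\perp\wedge\Omega_U.
\]
Hence $\alpha(Z_c)$ contains $hU^\perp$. It contains $U$ if $h\geqslant2$,
and $U^\perp$ if $g-h\geqslant2$.
\end{lemma}
\begin{proof}
The first two terms come from the Torelli groups of $\Sigma(c)$ and of a
disjoint subsurface of genus $g-h$ with one boundary component. For the
third, take a nonseparating curve outside $\Sigma(c)$, with class $x$. This
curve and its band sum with $c$ form a bounding pair disjoint from $c$, with
Johnson image $\pm x\Omega_U$. Such classes $x$ span $U^\perp$. The last
assertions follow by applying $C$.
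\end{proof}

The next lemma is a standard consequence of the Birman exact sequence.

\begin{lemma}\label{lem:pants}
Let $\eta$ be a separating curve of genus two. Let $\delta_1,\delta_2$ bound
disjoint one-holed tori in $\Sigma(\eta)$. There are
$p,q\in Z_{\delta_1}\cap Z_\eta$ such that
\[
 [p,q]=(T_{\delta_1}T_{\delta_2}^{-1})^{\pm1}\,T_\eta^{\pm1}.
\]
\end{lemma}
\begin{proof}
Cap $\Sigma(\eta)$ with a disk. The pair of pants bounded by
$\delta_1,\delta_2,\eta$ becomes an annulus. Draw its core through the center
of the disk. The core bounds a one-holed torus containing $\delta_2$, so it
is the commutator of two standard generators of the fundamental group of that
torus.

Let $p,q$ be disk-pushing maps along these generators. They lie in $\I$ and
are supported between $\delta_1$ and $\eta$. Pushing a point along the core
gives $(T_{\delta_1}T_{\delta_2}^{-1})^{\pm1}$ \cite[\S4.2]{FM}. After
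inverting $p$ and $q$ if necessary, we obtain
$[p,q]=(T_{\delta_1}T_{\delta_2}^{-1})^{\pm1}T_\eta^k$ for some $k$. By
\eqref{eq:push} in genus two, $\alpha(p)$ and $\alpha(q)$ form a basis of
$U_{\delta_2}$. Applying $\lambda$ gives $k=\omega(\alpha p,\alpha q)=\pm1$.
\end{proof}

In $N$ this relation reads
$B(a_2\Omega_1,b_2\Omega_1)=(\Omega_1^2+\Omega_1\Omega_2,1)
=t_1-t_2+t_{U_1+U_2}$, which confirms that the signs in \eqref{eq:twist} and
\eqref{eq:B} are compatible.

\subsection{Nilpotency}

As in \cite{DHP,EH}, we deduce nilpotency from a vanishing statement for
nontrivial characters. Elements commuting with a separating twist are used in
a related way in \cite{Putman,Gaifullin}. The additional input here is
Lemma~\ref{lem:pants}.

\begin{proposition}\label{prop:nil}
Some power of $\mathfrak a$ annihilates $K^{\ab}$.
\end{proposition}
\begin{proof}
Since $\I$ is finitely generated and $V$ is finitely presented, $K^{\ab}$ is
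a finitely generated $\Z[V]$-module. We show that
$K^{\ab}/\mathfrak mK^{\ab}=0$ for every maximal ideal
$\mathfrak m\not\supseteq\mathfrak a$. By Nakayama's lemma, every maximal
ideal containing the annihilator of $K^{\ab}$ then contains $\mathfrak a$.
The ring $\Z[V]$ is Noetherian and Jacobson, so the proposition follows.

The group $\I$ acts on the vector space $K^{\ab}/\mathfrak mK^{\ab}$ through
a nontrivial character $\psi:V\to(\Z[V]/\mathfrak m)^\times$. In this space
two kinds of element vanish.
\begin{enumerate}
\item[(A)] If $\psi$ is nontrivial on $Z_c$, then $T_c$ vanishes, because
$\partial_fT_c=0$ for $f\in Z_c$.
\item[(B)] If $\psi(p)=\psi(q)=1$, then $[p,q]$ vanishes. To see this, apply
\eqref{eq:jacobi} with any $f$ such that $\psi(f)\ne1$.
\end{enumerate}

Let $\delta_1$ have genus one, and put $U=U_{\delta_1}$. We claim that
$T_{\delta_1}$ vanishes. By (A) we may assume that $\psi$ is trivial on
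$Z_{\delta_1}$. We have
\[
 V=\Lambda^3U^\perp\oplus(U^\perp\wedge\Omega_U)\oplus(U\wedge\Lambda^2U^\perp),
\]
so Lemma~\ref{lem:cent} shows that $\psi$ is nontrivial on the last summand.
The bivectors $\Omega_{U'}$, for $U'\subseteq U^\perp$ of genus one, span
$\Lambda^2U^\perp$. Hence $\psi(x\Omega_{U'})\ne1$ for some $x\in U$ and some
such $U'$.

Realize $U'$ by a one-holed torus disjoint from $\Sigma(\delta_1)$, with
boundary $\delta_2$. Let $\eta$ bound a genus-two subsurface containing both
tori. By Lemma~\ref{lem:cent}, $x\Omega_{U'}$ lies in both
$\tau(Z_{\delta_2})$ and $\tau(Z_\eta)$. So $T_{\delta_2}$ and $T_\eta$
vanish by (A). The elements $p,q$ of Lemma~\ref{lem:pants} lie in
$Z_{\delta_1}$, so $[p,q]$ vanishes by (B). That lemma now proves the claim.

Finally, let $\eta$ be any curve of genus two. If $\psi$ is nontrivial on
$Z_\eta$, then $T_\eta$ vanishes by (A). Otherwise it vanishes by
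Lemma~\ref{lem:pants}, (B) and the claim. Twists of genus one and two
generate $K$, so the space is zero.
\end{proof}

\subsection{The commutator with the Chillingworth subgroup}

\begin{proposition}\label{prop:central}
For $g\geqslant3$, $\ [\Ch,K]=[\I,K]=\gamma_3\I$.
\end{proposition}
\begin{proof}
Put $\mathcal A=K/[\Ch,K]$. This is a quotient of $K^{\ab}$ on which $\I$
acts through $\I/\Ch\cong H$. We must show that $\mathfrak a\mathcal A=0$. By
Proposition~\ref{prop:nil} it suffices to show that
$\mathcal E:=\mathfrak a\mathcal A/\mathfrak a^2\mathcal A$ is zero.

Theorem~\ref{thm:fms} gives $\mathcal A/\mathfrak a\mathcal A=N$. Hence there
is a bilinear pairing
\[
 H\times N\to\mathcal E,\qquad \alpha(f)*\Phi(k)=\partial_fk,
\]
whose values generate $\mathcal E$. For $U$ of genus $h$,
Lemma~\ref{lem:cent} gives
\begin{equation}\label{eq:rules}
 hU^\perp*t_U=0,\qquad U*t_U=0\ \text{ if }h\geqslant2,\qquad
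 U^\perp*t_U=0\ \text{ if }g-h\geqslant2.
\end{equation}
The identities below hold for every symplectic basis. The lantern relation in
$N$, which can be read off from \eqref{eq:twist}, is
\[
 t_{U_1+U_2+U_3}+t_1+t_2+t_3=t_{U_1+U_2}+t_{U_1+U_3}+t_{U_2+U_3}.
\]
Pairing it with $x\in U_1$ and using \eqref{eq:rules}, we get
\begin{equation}\label{eq:lantern}
 x*t_1=x*t_{U_2+U_3}\qquad(x\in U_1).
\end{equation}

\emph{Genus at least four.} By \eqref{eq:rules}, $H*t_U=0$ whenever $U$ has
genus two. Then \eqref{eq:lantern} gives $U_1*t_1=0$, and $U_1^\perp*t_1=0$
by \eqref{eq:rules}. Twists of genus one and two generate $N$, so
$\mathcal E=0$.

\emph{Genus three.} Now $U_2+U_3=U_1^\perp$. By \eqref{eq:rules} and
\eqref{eq:lantern}, $\mathcal E$ is generated by the elements $x*t_U$ with
$U$ of genus one and $x\in U$ primitive. The first rule in \eqref{eq:rules}
shows that twice the right side of \eqref{eq:lantern} is zero. Thus
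$2\mathcal E=0$. It remains to prove that $a_2*t_2=0$ in every symplectic
basis.

For $u,u'\in U_1$, formula \eqref{eq:B} gives
$(u'a_2)\Omega_3=B(u'\Omega_3,a_2\Omega_3)\in N$. We can therefore define a
bilinear map
\[
 \kappa:U_1\times U_1\to\mathcal E,\qquad
 \kappa(u,u')=u*\bigl((u'a_2)\Omega_3\bigr).
\]
We claim that $\kappa(a_1,a_1)=0$. For $\{x,y\}=\{a_1,a_2\}$, put
\begin{align*}
 \xi(x,y)&:=t(a_3+x,b_3+y)-t(a_3+x,b_3)-t(a_3,b_3+y)+t_3\\
 &\phantom{:}=(xb_3)(a_3y)+(xy)(\Omega_3+a_3y+xb_3)+\tfrac12(xy)^2.
\end{align*}
Relation \eqref{eq:plucker} gives $(xb_3)(a_3y)-(yb_3)(a_3x)=(xy)\Omega_3$.
With $w=a_1+a_2$, it follows that
\[
 \xi(a_1,a_2)-\xi(a_2,a_1)=3(a_1a_2)\Omega_3+(wa_2)\bigl(w(b_3-a_3)\bigr).
\]
The last term is the sum \eqref{eq:second} with $x=w$, $x^*=b_2$, $u=a_2$ and
$v=b_3-a_3$. Thus $3(a_1a_2)\Omega_3$ is an integer combination of elements
$t_U$ with $U\subseteq a_1^\perp$ of genus one. By \eqref{eq:rules},
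$3\kappa(a_1,a_1)=0$. Since $2\mathcal E=0$, the claim follows.

Changing the basis of $U_1$ shows that $\kappa(u,u)=0$ for $u=b_1$ and
$u=a_1+b_1$ as well. Hence $\kappa(a_1,b_1)+\kappa(b_1,a_1)=0$.

Now apply \eqref{eq:jacobi} to elements with Johnson images
$v_1=a_1\Omega_2$, $v_2=b_1\Omega_3$ and $v_3=a_2\Omega_3$. Their
contractions are $a_1$, $b_1$ and $a_2$, and
\[
 B(v_2,v_3)=(b_1a_2)\Omega_3,\qquad B(v_3,v_1)=(a_1a_2)\Omega_3,\qquad
 B(v_1,v_2)=(\Omega_2\Omega_3,1)=t_{U_2+U_3}-t_2-t_3.
\]
We obtain
\[
 \kappa(a_1,b_1)+\kappa(b_1,a_1)+a_2*(t_{U_2+U_3}-t_2-t_3)=0.
\]
The first two terms cancel, and $a_2*t_{U_2+U_3}=a_2*t_3=0$ by
\eqref{eq:rules}. Therefore $a_2*t_2=0$.
\end{proof}

Thus Lemma~\ref{lem:free} applies to every subgroup of $\I$ that contains
$\Ch$.

\section{The commutator quotient}\label{sec:comm}

A bar denotes the image modulo $S_0$. We determine
$\oS_1\subseteq\oM\subseteq\oN$.

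\subsection{Brackets by weight}

Give $a_i$ the weight $\varepsilon_i$ and $b_i$ the weight $-\varepsilon_i$,
and place the $\lambda$-coordinate in weight zero. Call a product of basis
vectors from three different handles \emph{transverse}. A basis of $V$
consists of the transverse trivectors and the trivectors $x\Omega_j$, where
$x$ is a basis vector outside handle $j$. The subgroup $W$ is spanned by the
transverse trivectors and the differences $x(\Omega_j-\Omega_k)$.

The bracket is homogeneous, so $S_0$, $S_1$ and $M$ are graded. They are
preserved by permutations of the handles and by the maps
$(a_i,b_i)\mapsto(b_i,-a_i)$. Up to these symmetries $\T$ has six weights
$\mu$. For each we give a basis of $\T_\mu$ and the brackets of basis
trivectors, computed from \eqref{eq:B}.

\smallskip
\noindent(a) $\mu=2\varepsilon_1+2\varepsilon_2$. The basis is
$(a_1a_2)^2=B(a_1a_2a_3,a_1a_2b_3)$, which lies in $S_0$.

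\smallskip
\noindent(b) $\mu=2\varepsilon_1$. The basis is $A_j=(a_1a_j)(a_1b_j)$ for
$j\geqslant2$. The nonzero brackets are
\[
 B(a_1a_ja_k,a_1b_jb_k)=A_k+A_j,\qquad B(a_1a_jb_k,a_1b_ja_k)=A_k-A_j.
\]
So $M_\mu=(S_0)_\mu$ consists of the vectors with even coefficient sum.

\smallskip
\noindent(c) $\mu=2\varepsilon_1+\varepsilon_2+\varepsilon_3$. The basis is
$G=(a_1a_2)(a_1a_3)$. If $g\geqslant4$, then
$G=B(a_1a_2a_4,a_1a_3b_4)\in S_0$. If $g=3$, the only brackets are
\[
 B(a_1\Omega_2,a_1a_2a_3)=G,\qquad B(a_1\Omega_3,a_1a_2a_3)=-G.
\]
In that case $M_\mu=(S_1)_\mu=\Z G$ and $(S_0)_\mu=2\Z G$.

\smallskip
\noindent(d) $\mu=\varepsilon_1+\dots+\varepsilon_4$, for $g\geqslant4$. The
group $\T_\mu$ is generated by
\[
 E_2=(a_1a_2)(a_3a_4),\qquad E_3=(a_1a_3)(a_4a_2),\qquad E_4=(a_1a_4)(a_2a_3),
\]
subject to $E_2+E_3+E_4=0$. Permuting the four handles permutes the $E_k$ up
to a common sign. If $g\geqslant5$, then $E_2=B(a_1a_2a_5,a_3a_4b_5)$, so
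$(S_0)_\mu=\T_\mu$. If $g=4$, the only brackets up to such permutations are
$B(a_1\Omega_k,a_2a_3a_4)=-E_k$. In that case $M_\mu=(S_1)_\mu=\T_\mu$, and
$(S_0)_\mu$ is spanned by the differences $E_j-E_k$. It has index $3$.

\smallskip
\noindent(e) $\mu=\varepsilon_1+\varepsilon_2$. Write $y=a_1$ and $z=a_2$,
and let $i,j\geqslant3$ be distinct. The basis is
\[
 R_1=(yz)\Omega_1,\qquad R_2=(yz)\Omega_2,\qquad
 P_i=(ya_i)(zb_i),\qquad Q_i=(yb_i)(za_i).
\]
Put $D_i=(yz)\Omega_i=P_i-Q_i$. The brackets of two transverse trivectors are
\begin{equation}\label{eq:e1}
 \begin{gathered}
 B(ya_ia_j,zb_ib_j)=P_i+P_j,\qquad B(ya_ib_j,zb_ia_j)=Q_j-P_i,\\
 B(yb_ib_j,za_ia_j)=-Q_i-Q_j.
 \end{gathered}
\end{equation}
Those with one transverse entry are
\begin{equation}\label{eq:e2}
 \begin{array}{c|ccc}
 &k=1&k=2&k=j\\\hline
 B(yza_i,b_i\Omega_k)&R_1-Q_i&R_2+P_i&D_j\\
 B(yzb_i,a_i\Omega_k)&-R_1-P_i&Q_i-R_2&-D_j
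 \end{array}
\end{equation}
and the remaining ones are
\begin{equation}\label{eq:e3}
 \begin{gathered}
 B(y\Omega_2,z\Omega_1)=-R_1-R_2,\qquad
 B(y\Omega_2,z\Omega_i)=B(y\Omega_i,z\Omega_1)=-D_i,\\
 B(y\Omega_i,z\Omega_i)=D_i,\qquad B(y\Omega_i,z\Omega_j)=0.
 \end{gathered}
\end{equation}
These generate the vectors with even coefficient sum, which therefore form
$M_\mu$. The subgroup $(S_0)_\mu$ is generated by \eqref{eq:e1}, by
differences within a row of \eqref{eq:e2}, and by the brackets
$B(y(\Omega_k-\Omega_{k'}),z(\Omega_l-\Omega_{l'}))$.

\smallskip
\noindent(f) $\mu=0$. The basis consists of the $\Omega_i^2$, $X_{ij}$ and
$Y_{ij}$. Let $i,j,k$ be distinct. The brackets of transverse trivectors are
\[
 B(a_ia_ja_k,b_ib_jb_k)=X_{ij}+X_{ik}+X_{jk},\qquad
 B(a_ia_jb_k,b_ib_ja_k)=Y_{ik}+Y_{jk}-X_{ij}.
\]
Let $\Theta\subseteq S_0$ be their span. With $m_{jk}:=(\Omega_j\Omega_k,1)$,
the other brackets are
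\begin{equation}\label{eq:f}
 B(a_i\Omega_j,b_i\Omega_k)=m_{jk},\qquad
 B(a_i\Omega_j,b_i\Omega_j)=2t_j+m_{ij}.
\end{equation}
Put $m:=m_{23}$. Equation \eqref{eq:twist} gives
\begin{equation}\label{eq:boundary}
 \Phi(T_\partial)=\sum_it_i+\sum_{i<j}m_{ij}.
\end{equation}

\begin{lemma}\label{lem:theta}
We have $2\nu_0\in\Theta$, and $m_{ij}-m_{kl}\in\Theta$ for distinct
$i,j,k,l$. If $g=3$ or $4$, then $M_0/\Theta$ is free abelian on
$2t_1,\dots,2t_g,m_{12},m_{13},m_{23}$.
\end{lemma}
\begin{proof}
Modulo $\Theta$ we have $X_{ij}\equiv Y_{ik}+Y_{jk}$ for every $k\ne i,j$.
Hence
\[
 2\nu_0\equiv2(Y_{12}+Y_{13}+Y_{23})\equiv X_{12}+X_{13}+X_{23}\equiv0.
\]
Similarly,
\[
 m_{12}-m_{34}\equiv(Y_{13}+Y_{23}-Y_{12})-(Y_{13}+Y_{14}-Y_{34})
 =(Y_{23}+Y_{34})-(Y_{12}+Y_{14})\equiv X_{24}-X_{24}=0.
\]
So the listed elements generate $M_0/\Theta$ when $g\leqslant4$.

For independence, choose rational numbers with $y_{12}+y_{13}+y_{23}=0$. If
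$g=4$, extend them by $y_{ij}=y_{kl}$ for complementary pairs. The functional
$Y_{ij}\mapsto y_{ij}$, $X_{ij}\mapsto-y_{ij}$ kills $\Theta$ and sends
$m_{ij}$ to $-2y_{ij}$. These functionals, together with $\lambda$ and the
coefficients of the $\Omega_i^2$, separate the listed elements.
\end{proof}

\subsection{Genus at least four}

The case $g\geqslant5$ of the next statement is \cite[Proposition~6.1]{Yang}.

\begin{proposition}\label{prop:four}
For $g\geqslant4$ we have $\oM=\Z m\oplus J$ and $\oS_1=J$, where $J=0$ if
$g\geqslant5$ and $J\cong(\Z/3)^{42}$ if $g=4$. In genus four,
$2\Phi(T_\partial)\equiv12m-s\pmod{S_0}$ for a nonzero element $s\in J$.
\end{proposition}
\begin{proof}
Weights (a), (b) and (c) contribute nothing to $\oM$. Weight (d) contributes
nothing if $g\geqslant5$. If $g=4$, it contributes $\Z/3\subseteq\oS_1$.

\emph{Weight \textup{(e)}.} Work modulo $S_0$. Equation \eqref{eq:e1} gives
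$P_j\equiv-P_i$ and $Q_j\equiv P_i$. The first row of \eqref{eq:e2} then
gives $R_1\equiv R_2\equiv-3P_i$ for every $i\geqslant3$. Hence every basis
element is congruent to an odd multiple of $P_3$, and $6P_3\equiv0$. Thus
$\oM_\mu$ is generated by $2P_3\equiv-D_4$, which lies in $\oS_1$ by
\eqref{eq:e2}. If $g\geqslant5$, then $P_3\equiv-P_4\equiv P_5\equiv-P_3$, so
$\oM_\mu=0$.

If $g=4$, define $\theta:\T_\mu\to\Z/6$ by
\[
 (R_1,R_2,P_3,Q_3,P_4,Q_4)\longmapsto(3,3,1,-1,-1,1).
\]
It kills \eqref{eq:e1} and is constant on each row of \eqref{eq:e2}. On
\eqref{eq:e3} it satisfies $\theta B(y\Omega_k,z\Omega_l)=c_k+c_l$, where
$(c_1,c_2,c_3,c_4)=(0,0,-2,2)$. So $\theta$ kills $(S_0)_\mu$, and
$\oM_\mu\cong\Z/3$.

\emph{Weight zero.} For distinct $i,j,k,l$, equation \eqref{eq:f} gives
\begin{equation}\label{eq:four}
 B\bigl(a_i(\Omega_j-\Omega_k),b_i(\Omega_j-\Omega_l)\bigr)
 =2t_j+m_{ij}+m_{kl}-m_{jk}-m_{jl}\in S_0.
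\end{equation}
If $g\geqslant5$, any two pairs of handles are joined by a chain of pairs in
which consecutive pairs are disjoint. By Lemma~\ref{lem:theta} all $m_{ij}$
are then congruent, and \eqref{eq:four} gives $2t_j\equiv0$. Since
$\lambda(m)=1$, we get $\oM_0=\Z m$.

Let $g=4$. The elements \eqref{eq:four} and $\Theta$ generate $(S_0)_0$,
since the bracket with $\Omega_j-\Omega_k$ in both entries is a sum of two
elements \eqref{eq:four}. Modulo $\Theta$, the relations \eqref{eq:four} say
that $2t_j=m_{12}+m_{13}+m_{23}-3m_{ij}$ for all $i\ne j$. By
Lemma~\ref{lem:theta},
\[
 \oM_0=\langle m_{12},m_{13},m_{23}\mid3m_{12}=3m_{13}=3m_{23}\rangle
 \cong\Z m\oplus(\Z/3)^2.
\]
The torsion has basis $m_{12}-m$, $m_{13}-m$. It lies in $\oS_1$ because
$m_{jl}-m_{kl}=B(a_i(\Omega_j-\Omega_k),b_i\Omega_l)$. Let $s$ be the sum of
these two basis elements. Then $2t_j\equiv s$ and
$m_{12}+m_{13}+m_{23}\equiv3m+s$. So \eqref{eq:boundary} gives
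$2\Phi(T_\partial)\equiv4s+4(3m+s)=12m-s$.

In genus four, the orbits of weights (d) and (e) have $16$ and $24$ elements.
The torsion subgroup $J$ of $\oM$ therefore has rank $16+24+2=42$, and it
lies in $\oS_1$. For every $g\geqslant4$ the reverse inclusion holds because
$\lambda(S_1)=0$.
\end{proof}

\subsection{Genus three}

In genus three we compute $\oN$ together with its subgroups.

\begin{proposition}\label{prop:three}
For $g=3$ there is a decomposition
\[
 \oN=\Z m\oplus F\oplus\langle\zeta\rangle\oplus J_0\oplus J_1,
\]
where $F\cong\Z^{14}$, $\langle\zeta\rangle\cong\Z/4$,
$J_0\cong(\Z/2)^{48}$ and $J_1\cong(\Z/2)^7$, such that
\[
 \oM=\Z m\oplus2F\oplus\langle2\zeta\rangle\oplus J_0,\qquad
 \oS_1=4F\oplus\langle2\zeta\rangle\oplus J_0.
\]
The class of $T_\partial$ lies in $\zeta+3m+2F$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:lifts}, $N$ is obtained from $M$ by adjoining the elements
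listed there, with one relation each, expressing its double as an element of
$M$. These doubles are homogeneous modulo $S_0$, because (a) gives
$2\nu_{xy}\equiv2(xy)\Omega_i$. So $\oN$ is graded, and $\nu_{xy}$ may be
replaced by $(xy)\Omega_i$.

Each weight of type (b) or (e) receives exactly one new generator, and it has
odd coefficient sum. Hence $\oN_\mu=\T_\mu/(S_0)_\mu$ in these weights.
Weight zero receives $t_1,t_2,t_3,\nu_0$. In the other weights
$\oN_\mu=\oM_\mu$.

\emph{Weights \textup{(a)}, \textup{(b)}, \textup{(c)}.} Type (a) contributes
nothing. Each of the $6$ weights of type (b) has $\oN_\mu=\Z/2$ and
$\oM_\mu=0$; these go into $J_1$. Each of the $24$ weights of type (c) has
$\oN_\mu=\oM_\mu=(\oS_1)_\mu=\Z/2$; these go into $J_0$.

\emph{Weight \textup{(e)}.} Drop the index $3$ from $P_3,Q_3,D_3$. By
\eqref{eq:e2} and \eqref{eq:e3}, $(S_0)_\mu$ is generated by
\[
 R_1-R_2-P-Q,\qquad R_2-R_1-P-Q,\qquad 3D-R_1-R_2.
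\]
Put $\sigma=P+Q$ and $\rho=R_1-3P$. The relations become $R_2=R_1-\sigma$ and
$2\sigma=2\rho=0$. Thus
\[
 \oN_\mu=\Z P\oplus(\Z/2)\sigma\oplus(\Z/2)\rho,\qquad
 \oM_\mu=\langle2P,\sigma,\rho\rangle.
\]
Up to sign, the entries of \eqref{eq:e2} become $4P+\rho$ and
$4P+\rho+\sigma$. The differences in one argument of \eqref{eq:e3} become
$\pm2D=\pm4P$. So $(\oS_1)_\mu=\langle4P,\sigma,\rho\rangle$. The $12$
weights of this type give twelve basis elements of $F$ and the remaining
$24$ of $J_0$.

\emph{Weight zero.} For $\{i,j,k\}=\{1,2,3\}$ write $m_i=m_{jk}$, so that
$m=m_1$. Besides $\Theta$, the generators of $(S_0)_0$ are
\[
 B\bigl(a_i(\Omega_j-\Omega_k),b_i(\Omega_j-\Omega_k)\bigr)
 =2t_j+2t_k+m_j+m_k-2m_i.
\]
By Lemma~\ref{lem:theta}, $\oN_0$ is the direct sum of $(\Z/2)\nu_0$ and the
group generated by the $t_i,m_i$ subject to these three relations. The class
$\nu_0$ completes $J_1$.

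Put $\zeta=t_1+t_2+t_3$ and $w_i=t_i+m_i$. The sum of the three relations is
$4\zeta=0$. The relations also give
\begin{equation}\label{eq:w}
 m_i=w_j+w_k-w_i+\zeta,\qquad t_i=2w_i-w_j-w_k-\zeta.
\end{equation}
Conversely, in $\Z w_1\oplus\Z w_2\oplus\Z w_3\oplus(\Z/4)\zeta$ the elements
\eqref{eq:w} satisfy the three relations, as well as $\sum_it_i=\zeta$ and
$t_i+m_i=w_i$. So this is the group in question. Its free part may be given
the basis $m$, $w_1-w_2$, $w_1-w_3$. The last two elements complete $F$.

By \eqref{eq:w} we have $m_j-m_i=2(w_i-w_j)$ and
$2t_i=2(w_i-w_j)+2(w_i-w_k)-2\zeta$. Therefore $\oM_0$ is generated by $m$,
$2\zeta$ and the $2(w_i-w_j)$. The group $(\oS_1)_0$ is generated by
\[
 B\bigl(a_i(\Omega_j-\Omega_k),b_i\Omega_j\bigr)=2t_j+m_k-m_i
 =4(w_j-w_k)+2\zeta.
\]
The cyclic sum of these elements is $2\zeta$. So $(\oS_1)_0$ is generated by
$2\zeta$ and the $4(w_j-w_k)$. Finally, \eqref{eq:boundary} shows that
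$T_\partial$ has class $\zeta+m_1+m_2+m_3\in\zeta+3m+2F$.
\end{proof}

\section{The torsion sequence}\label{sec:torsion}

It remains to determine the first two terms of
\begin{equation}\label{eq:sequence}
 0\longrightarrow M/S\longrightarrow N/S\longrightarrow B_{\leqslant2}
 \longrightarrow0.
\end{equation}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:derived} for $b=1$]
Put $\Gamma=\Gamma_{g,1}(r)$. Proposition~\ref{prop:central} gives
$\gamma_3\I=[\Ch,K]\leqslant\Gamma'$. By Lemma~\ref{lem:free},
$\Gamma^{\ab}\cong\Z^\ell\oplus N/S$ and $\I'/\Gamma'\cong M/S$, with $S$ as
in \eqref{eq:S}.

Suppose that $g\geqslant4$. We have $2\oN\subseteq\oM=\Z m\oplus J$. Define
$\pi:\oN\to J$ by letting $\pi(x)$ be the $J$-component of $-2x$. Since
$3J=0$, this extends the projection of $\oM$ onto $J$. The map
\begin{equation}\label{eq:split}
 (\beta,\lambda,\pi):\oN\longrightarrow B_{\leqslant2}\oplus\Z\oplus J
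\end{equation}
takes $\oM$ isomorphically onto $\Z\oplus J$ and induces the isomorphism
$\beta$ on the quotients. It is therefore an isomorphism. By
Proposition~\ref{prop:four} it takes $\oS$ to $n^2\Z\oplus nJ$. Hence
\[
 M/S\cong\Z/n^2\oplus J/nJ,\qquad
 N/S\cong B_{\leqslant2}\oplus\Z/n^2\oplus J/nJ.
\]
These are the stated groups.

Suppose that $g=3$. Proposition~\ref{prop:three} gives
\[
 \oS=n^2\Z m\oplus(4nF+2n^2F)\oplus n\bigl(\langle2\zeta\rangle\oplus J_0\bigr).
\]
If $n$ is odd, this is $n^2\Z m\oplus2nF\oplus\langle2\zeta\rangle\oplus J_0$,
so
\[
 M/S\cong\Z/n^2\oplus(\Z/n)^{14},\qquad
 N/S\cong\Z/n^2\oplus(\Z/2n)^{14}\oplus(\Z/2)^8.
\]
Here $(\Z/2n)^{14}\cong(\Z/n)^{14}\oplus(\Z/2)^{14}$, which gives the stated
form. If $n$ is even, then $\oS=n^2\Z m\oplus4nF$, so
\[
 M/S\cong\Z/n^2\oplus(\Z/2n)^{14}\oplus(\Z/2)^{49},\qquad
 N/S\cong\Z/n^2\oplus(\Z/4n)^{14}\oplus\Z/4\oplus(\Z/2)^{55}.\qedhere
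\]
\end{proof}

\begin{remark}
The sequence \eqref{eq:sequence} splits unless $g=3$ and $n$ is even. In that
case it does not split, since $N/S$ has $2$-rank $71$ while
$M/S\oplus B_{\leqslant2}$ has $2$-rank $86$.
\end{remark}

\section{Capping and the closed surface}\label{sec:cap}

Assume that $r\geqslant2$ and $n\mid g-1$. The following reduction is taken
from \cite[\S8]{Yang}, where it is used for $g\geqslant5$.

\begin{lemma}\label{lem:cap}
We have $\gamma_3\I_g\leqslant\Gamma_g(r)'$, and
\[
 \K_g/\Gamma_g(r)'\cong(N/S)/\langle\Phi(T_\partial)\rangle,\qquad
 \I_g'/\Gamma_g(r)'\cong(M/S)/\langle2\Phi(T_\partial)\rangle.
\]
\end{lemma}
\begin{proof}
Put $\Gamma=\Gamma_{g,1}(r)$. Capping maps $\I$, $K$ and $\Gamma$ onto
$\I_g$, $\K_g$ and $\Gamma_g(r)$. This gives the inclusion. Since
$\mathcal P\leqslant\Gamma$, we have $\mathcal P'\leqslant\Gamma'$. The map
$x\mapsto x\Omega$ is injective, so \eqref{eq:push} gives
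$\mathcal P\cap K=\mathcal P'\langle T_\partial\rangle$. As
$\beta(T_\partial)$ has order two, it follows that
$\mathcal P\cap\I'=\mathcal P'\langle T_\partial^2\rangle$. Hence the kernels
of capping on $K/\Gamma'$ and $\I'/\Gamma'$ are generated by $T_\partial$ and
$T_\partial^2$ respectively.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:derived} for $b=0$]
By Lemma~\ref{lem:free}, we need only the two quotients in
Lemma~\ref{lem:cap}. The possibilities are $g\geqslant5$ or $n=1$;
$(g,n)=(4,3)$; and $(g,n)=(3,2)$.

\emph{The case $g\geqslant5$ or $n=1$.} Here
$N/S\cong B_{\leqslant2}\oplus\Z/n^2$, and $T_\partial$ corresponds to
$(\Arf,\binom g2)$. Split off a complement of $\langle\Arf\rangle$ in
$B_{\leqslant2}$, of dimension $2g^2+g$. In the remaining summand, the new
relation eliminates $\Arf$ and leaves $\Z/\gcd(n^2,g(g-1))$. Killing
$2\Phi(T_\partial)$ in $M/S=\Z/n^2$ gives the same cyclic group. Its order is
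$\gcd(n^2,g-1)$, because $n$ is prime to $g$.

\emph{The case $(g,n)=(4,3)$.} Here $N/S\cong B_{\leqslant2}\oplus\Z/9\oplus J$.
By Proposition~\ref{prop:four} and \eqref{eq:split}, $T_\partial$ corresponds
to $(\Arf,6,s)$. This element generates the same subgroup as $(\Arf,0,0)$ and
$(0,6,s)$ together, and its double generates $\langle(0,6,s)\rangle$. The
element $(0,6,s)$ has order three, and $s$ belongs to a basis of $J$. Killing
it therefore removes one factor $\Z/3$ and leaves $\Z/9$ intact. The two
quotients are $(\Z/2)^{36}\oplus\Z/9\oplus(\Z/3)^{41}$ and
$\Z/9\oplus(\Z/3)^{41}$.

\emph{The case $(g,n)=(3,2)$.} Here
\[
 N/S=(\Z/4)m\oplus F/8F\oplus\langle\zeta\rangle\oplus J_0\oplus J_1,\qquad
 M/S=(\Z/4)m\oplus2F/8F\oplus\langle2\zeta\rangle\oplus J_0.
\]
The class of $T_\partial$ is $\zeta+u$ with $u\in3m+2F$, so $4u=0$ in $N/S$.
Killing it removes the summand $\langle\zeta\rangle$ from $N/S$, and killing
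its double removes $\langle2\zeta\rangle$ from $M/S$. The two quotients are
$\Z/4\oplus(\Z/8)^{14}\oplus(\Z/2)^{55}$ and $(\Z/4)^{15}\oplus(\Z/2)^{48}$.
\end{proof}

\section{Other subgroups containing the Johnson kernel}\label{sec:other}

\begin{proof}[Proof of Theorem~\ref{thm:nilpotent}]
The module $\K_g^{\ab}$ is a quotient of $K^{\ab}$. So by
Proposition~\ref{prop:nil}, $\K_{g,b}^{\ab}$ is a nilpotent $\I_{g,b}$-module
for $b=0,1$. Since $\I_{g,b}/\K_{g,b}$ is abelian, the group
$\I_{g,b}/\K_{g,b}'$ is nilpotent.

The subgroup $\Gamma$ is normal, with quotient $\Delta$ of order $e$. The
$\Delta$-module $\Gamma^{\ab}$ is an extension of a trivial module by a
quotient of $\K_{g,b}^{\ab}$, so it is nilpotent. The augmentation ideal of
$\Z[1/e][\Delta]$ equals its own square. Hence $\Delta$ acts trivially on
$H_1(\Gamma;\Z[1/e])$. By transfer, the coinvariants of this action map
isomorphically to $H_1(\I_{g,b};\Z[1/e])$.
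\end{proof}

Every subgroup between $\Ch$ and $\I$ has the form
$\Gamma=\alpha^{-1}(\Lambda)$ for a subgroup $\Lambda\subseteq H$. For all
$g\geqslant3$, Lemma~\ref{lem:free} and Proposition~\ref{prop:central} give
\[
 H_1(\Gamma;\Z)\cong L\oplus N/B(L,L),\qquad L=C^{-1}(\Lambda).
\]
For $g\geqslant5$, equation \eqref{eq:split} identifies the second summand
with $B_{\leqslant2}\oplus\Z/d$, where $d$ is the greatest common divisor of
the values of $\omega$ on $\Lambda$.

For a finite-index subgroup that contains $K$ but not $\Ch$,
Theorem~\ref{thm:nilpotent} determines the first homology only away from the
primes dividing the index. We do not determine the torsion at those primes.
It depends on the integral structure of $K^{\ab}$, which has torsion of its
own~\cite{FaesM}.

\end{document}
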